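# Freeness over the Diagonal at All Scales: Inertia of Permutation Invariant Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent permutation invariant random matrices are known to be asymptotically free over the diagonal when their norms or their traffic moments are bounded. We prove that no such bound is needed and that the conclusion holds at every scale of the spectrum. For arbitrary matrices conjugated by independent uniform permutations, the eigenvalue distribution of a self-adjoint polynomial is close, in Kolmogorov distance, to its distribution in the free product over the diagonal. The estimate holds simultaneously for all diagonal coefficients, and the probability that it fails is superexponentially small. Up to $o(N)$ it determines signatures and multiplicities, and it controls the rescaled diagonal of the resolvent down to the real axis. The proof moves the matrices to a well-conditioned position by an operator-valued Möbius transformation, and shows that the set of all such positions has metric entropy linear in the dimension.

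## 1. Introduction

### 1.1. Presentation of the results

#### 1.1.1. Motivations

The theory of traffics describes large random matrices whose law is invariant under conjugation by permutation matrices. Its consequences for spectra rest on two facts.

1. Independent permutation invariant families that converge in traffic distribution, with a factorization property, are asymptotically traffic independent (Male [20]). The limit lives in the free product of traffic spaces, whose positivity was proved by Cébron, Dahlqvist and Male [11].
2. Under a bound on their norms or on their traffic moments, such families are asymptotically free with amalgamation over the diagonal matrices (Au, Cébron, Dahlqvist, Gabriel and Male [2]). Imbert [14] recently gave rates for the resolvent of a sum, for large spectral parameters.

Both facts concern moments, so they describe eigenvalue distributions in the weak topology. If the limit has an atom at $0$, they do not say how many eigenvalues are negative, zero or positive. If the eigenvalues are spread over many orders of magnitude, there may be no useful weak limit. Yet ranks and signatures are defined for all matrices.

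The usual ways to go beyond weak convergence require extra structure: regularity of the limit [3], integer entries [17, 18], algebraic genericity [1], or a sparse and locally tree-like graph [9]. A general dense matrix, conjugated by one of finitely many permutations, has none of these. We show that freeness over the diagonal still gives the right answer.

#### 1.1.2. Counting the eigenvalues of arbitrary permutation invariant matrices

Let $\mathcal D_N\subset \mathrm M_N=\mathrm M_N(\mathbb C)$ be the algebra of diagonal matrices, $\Delta:\mathrm M_N\to\mathcal D_N$ the diagonal map, and $\operatorname{tr}$ the normalized trace. Let $(\mathcal M_N,E)$ be the von Neumann algebraic free product of $L$ copies of $(\mathrm M_N,\Delta)$ with amalgamation over $\mathcal D_N$. It comes with embeddings $\iota_1,\dots,\iota_L$ of $\mathrm M_N$ and with the trace $\Phi=\operatorname{tr}\circ E$. The *free copy* of a family of matrices $\mathbf A=(A_{\ell,j})_{\ell\le L,\,j\le J}$ is $\mathbf a=(\iota_\ell(A_{\ell,j}))_{\ell,j}$.

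A *polynomial of complexity at most $d$* is a square array $q$ of size at most $d$, each entry of which is a sum of at most $d$ monomials
$$D_0\,y_1\,D_1\cdots y_n\,D_n,\qquad 0\le n\le d .$$
Each $y_i$ is one of the letters $x_{\ell,j},x_{\ell,j}^*$, and the $D_i\in\mathcal D_N$ are arbitrary. We write $\mathcal P_N(d)$ for the set of the self-adjoint polynomials $q+q^*$ with $q$ of this form. For a self-adjoint matrix or operator $x$, let $F_x(t)$ be the normalized trace of the projection $\mathbf 1_{(-\infty,t)}(x)$.

**Theorem 1.1.** *Let $L,J,d\ge1$ and $\varepsilon,C>0$. There exists $N_0=N_0(L,J,d,\varepsilon,C)$ with the following property. Let $N\ge N_0$ and let $\mathbf A_\ell=(A_{\ell,j})_{j\le J}$, $\ell=1,\dots,L$, be independent families of random matrices in $\mathrm M_N$, all but possibly one of which are permutation invariant. Then, with probability at least $1-e^{-CN}$,*
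$$\sup_{p\in\mathcal P_N(d)}\ \sup_{t\in\mathbb R}\ \big|F_{p(\mathbf A)}(t)-F_{p(\mathbf a)}(t)\big|\le\varepsilon. \tag{1}$$

There is no assumption of moments, tightness, conditioning, sparsity or convergence. Since the supremum is inside the probability, the coefficients may be chosen after seeing the matrices. They may be, for instance, diagonals or degree matrices of arbitrary graph operations in $\mathbf A$, in the sense of [11], or the inverses of such matrices. Since $C$ is arbitrary, the theorem also survives conditioning on any event of probability $e^{-O(N)}$.

**Example 1.2.** Let $A$ and $B$ be Hermitian, with eigenvalues $(-e)^{-j}$, $j=1,\dots,N$, and arbitrary eigenvectors. Let $\sigma$ be a uniform permutation matrix. Under any normalization, all but $o(N)$ eigenvalues of $A$ and $B$ tend to $0$ or to $\infty$, so moments say nothing about the signature of $A+\sigma B\sigma^*$. By Theorem 1.1, its proportion of negative eigenvalues is that of the free sum over the diagonal, up to $o(1)$.

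#### 1.1.3. Three consequences

In the next statements, *with overwhelming probability* means with probability at least $1-e^{-CN}$ for any given $C$, as soon as $N$ exceeds a threshold that does not depend on the matrices. We fix $\varepsilon>0$ and write $\operatorname{null}(x)$ for the normalized trace of the projection onto $\ker x$. The first consequence applies to non-normal polynomials as well.

**Corollary 1.3 (Multiplicities).** *In the setting of Theorem 1.1, with overwhelming probability, for all $q$ of complexity at most $d$ and all $z\in\mathbb C$,*
$$\big|\operatorname{null}(z-q(\mathbf A))-\operatorname{null}(z-q(\mathbf a))\big|\le\varepsilon .$$

The second concerns eigenvectors. We set $\|X\|_2^2=\operatorname{tr}(X^*X)$.

**Corollary 1.4 (Resolvents and eigenprojections).** *In the setting of Theorem 1.1, with overwhelming probability, for all $p\in\mathcal P_N(d)$ of size one and all $z$ with $\operatorname{Im}z>0$,*
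$$\operatorname{Im}z\ \big\|\Delta\big[(z-p(\mathbf A))^{-1}\big]-E\big[(z-p(\mathbf a))^{-1}\big]\big\|_2\le\varepsilon .$$
*On the same event, $\|\Delta[\mathbf 1_{\{t\}}(p(\mathbf A))]-E[\mathbf 1_{\{t\}}(p(\mathbf a))]\|_2\le\varepsilon$ for all $t\in\mathbb R$.*

The third does not mention free probability. It says that two subspaces in random relative position intersect only as much as the coordinate subspaces $\mathbb C^S$ force them to.

**Corollary 1.5 (General position).** *Let $V,W$ be subspaces of $\mathbb C^N$ and let $\sigma$ be a uniform permutation matrix. With overwhelming probability, for all invertible $D\in\mathcal D_N$,*
$$0\le\dim(V\cap D\sigma W)-\max_{S\subset[N]}\Big(\dim(V\cap\mathbb C^S)+\dim(\sigma W\cap\mathbb C^S)-|S|\Big)\le\varepsilon N .$$

#### 1.1.4. Rescaling and entropy

The inertia of a Hermitian matrix is invariant under a non-compact group, which one can use to reach a position where moments are informative. This idea is not new. Matrix scaling is used to bound ranks in [4], and to bound the inertia of weighted graphs by Kwan and Wigderson [15]; see also [12]. Operator scaling [13] is related to Fuglede–Kadison determinants of matrix-valued semicircular elements by Mai and Speicher [19]. We use a group of Möbius transformations, and we obtain an asymptotic equality rather than a bound.

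For dense matrices a new difficulty appears. The right transformation depends on the permutations, and it can be so ill conditioned that the transformed matrices bear no resemblance to the original ones. Thus [2] cannot be applied to them. We prove instead that asymptotic freeness holds on the whole orbit at once. The orbit has nets of size $e^{O(N)}$ (Proposition 4.1), while freeness fails at a given point of it with probability smaller than any $e^{-CN}$ (Proposition 5.1).

**Organization of the article:** Section 1.2 fixes the notation and states the results that we quote. Part 1 is deterministic. Section 2 introduces the Möbius action, and Section 3 proves that freeness along an orbit determines the inertia. Part 2 treats random permutations. Section 4 bounds the entropy of the orbits, Section 5 proves the superexponential estimate, and Section 6 deduces Theorem 1.1 and its corollaries.

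### 1.2. Definitions

#### 1.2.1. Tracial spaces and inertia

A *tracial space* $(\mathcal N,\Phi)$ is a von Neumann algebra with a faithful normal tracial state. Matrix algebras over $\mathcal N$ carry the normalized trace, also written $\Phi$. For self-adjoint $x$ we set $n_-(x)=F_x(0)$.

The number $n_-(x)$ is the largest trace of a projection on whose range the form $\langle x\xi,\xi\rangle$ is negative definite, because such a projection has zero meet with $\mathbf 1_{[0,\infty)}(x)$. This gives Sylvester's law: $n_-(s^*xs)=n_-(x)$ for invertible $s$. In particular, up to the normalization of the traces, $n_-$ is additive under Schur complements.

We use two standard properties of the Fuglede–Kadison determinant. For positive invertible $x,y$,
$$\tfrac{d}{dt}\Phi(\log x_t)=\Phi(x_t^{-1}\dot x_t),\qquad \Phi(\log x)+\Phi(\log y)=\Phi\big(\log(x^{1/2}yx^{1/2})\big).$$
The first formula holds as well for unitaries whose spectrum avoids the branch cut of the logarithm.

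#### 1.2.2. Freeness with amalgamation

For a von Neumann subalgebra $\mathcal B$, let $E_{\mathcal B}$ be the trace-preserving conditional expectation. Subalgebras containing $\mathcal B$ are *free over $\mathcal B$* if $E_{\mathcal B}(x_1\cdots x_n)=0$ whenever the $x_i$ are centered for $E_{\mathcal B}$ and consecutive ones come from different subalgebras. This property passes to matrix amplifications. We need the following case of [2, Theorem 1.2].

**Theorem 1.6.** *Consider independent permutation invariant families of random matrices, uniformly bounded in operator norm. If $X_1,\dots,X_n$ are members of these families, and consecutive ones come from different families, then*
$$\mathbb E\,\big\|\Delta[(X_1-\Delta X_1)\cdots(X_n-\Delta X_n)]\big\|_2^2\underset{N\to\infty}{\longrightarrow}0 .$$

We also need operator-valued subordination, due to Voiculescu [22]; for the last identity see [7].

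**Theorem 1.7.** *Let $X_1,X_2$ be self-adjoint elements of a tracial space which are free over $\mathcal B$, and let $\mathcal B_i=W^*(\mathcal B,X_i)$. Let $\operatorname{Im}z>0$ and $R=(z-X_1-X_2)^{-1}$. There exist $\omega_1,\omega_2\in\mathcal B$ such that*
$$E_{\mathcal B_i}(R)=(\omega_i-X_i)^{-1},\qquad \omega_1+\omega_2=z+E_{\mathcal B}(R)^{-1}.$$

#### 1.2.3. Sign vectors

The last result that we quote is due to Basu, Pollack and Roy [5].

**Theorem 1.8.** *Let $\mathcal Z\subset\mathbb R^{\nu}$ be an algebraic set of real dimension $\nu'$, defined by polynomials of degree at most $2$. Then $s$ polynomials of degree at most $2$ take at most $2\cdot3^{\nu-1}\sum_{j\le\nu'}4^j\binom sj$ sign vectors in $\{-,0,+\}^s$ on $\mathcal Z$.*

# Part 1. From moments to inertia

## Presentation of Part 1

We compare the inertia of a difference $c-a$ of Hermitian matrices with that of a free difference. After a Cayley transform, the inertia is expressed through the trace of a function on the circle which is continuous except at the point $1$. We show that a Möbius transformation moves almost all the spectral mass of the free model away from this point, with a universal bound. Finitely many moments then suffice.

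## 2. Möbius transformations over a subalgebra

### 2.1. The action

Let $\mathcal B$ be a finite-dimensional unital $*$-subalgebra of a tracial space $\mathcal N$.

**Definition 2.1.** We denote by $\Gamma(\mathcal B)\subset \mathrm M_2(\mathcal B)$ the group generated by the elements $\exp\begin{pmatrix}0&b^*\\ b&0\end{pmatrix}$, $b\in\mathcal B$. For $g\in\Gamma(\mathcal B)$ and a unitary $u\in\mathcal N$, we set
$$j(g,u)=g_{11}+g_{12}u,\qquad g\cdot u=(g_{21}+g_{22}u)\,j(g,u)^{-1}.$$

Every $g$ is joined to the identity by a smooth path in $\Gamma(\mathcal B)$, and satisfies $g^*\Sigma g=g\Sigma g^*=\Sigma$, where $\Sigma=\operatorname{diag}(1,-1)$. In particular $g_{11}g_{11}^*=1+g_{12}g_{12}^*$. So $g_{11}$ is invertible and $\|g_{11}^{-1}g_{12}\|<1$, which shows that $j(g,u)$ is invertible.

The identity $g\binom1u=\binom1{g\cdot u}j(g,u)$ shows that we have a group action, and that for unitaries $u,v$
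$$1-u^*v=j(g,u)^*\,\big(1-(g\cdot u)^*(g\cdot v)\big)\,j(g,v). \tag{2}$$
Taking $v=u$, we see that $g\cdot u$ is an isometry, hence a unitary. We call $u$ and $v$ *transverse* if $1-u^*v$ is invertible. By (2), the action preserves transversality.

The Cayley transform of a self-adjoint $a$ is the unitary $\kappa(a)=1-2i(a+i)^{-1}$. It is transverse to $1$. By the resolvent identity, $\kappa(a)$ and $\kappa(c)$ are transverse if and only if $c-a$ is invertible.

### 2.2. An invariant formula for the inertia

Define $\psi(e^{i\theta})=1-\theta/\pi$ for $0<\theta<2\pi$, and $\psi(1)=0$. For unitaries $u,v,f$, set
$$\Theta(u,v,f)=\Phi\big(\psi(u^*v)\big)+\Phi\big(\psi(v^*f)\big)+\Phi\big(\psi(f^*u)\big).$$
This is a tracial version of the Maslov triple index, for which see [10].

**Lemma 2.2.** *Let $a,c\in\mathcal N$ be self-adjoint with $c-a$ invertible. For all $g\in\Gamma(\mathcal B)$,*
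$$\Theta\big(g\cdot\kappa(a),\,g\cdot\kappa(c),\,g\cdot1\big)=1-2n_-(c-a).$$

*Proof.* Away from $1$ we have $\psi(w)=1+\frac i\pi\log w$, with the cut on the positive axis. So along a smooth path of transverse pairs,
$$\tfrac d{dt}\Phi\big(\psi(u^*v)\big)=\tfrac i\pi\big(\Phi(v^*\dot v)-\Phi(u^*\dot u)\big).$$
Summing three such terms, we find that $\Theta$ is constant along smooth paths of pairwise transverse triples. We may therefore assume $g=1$. Using the path $(ta,\,ta+c-a)$, we may also assume $a=0$, so that $\kappa(a)=-1$.

By functional calculus it remains to treat a real scalar $c\ne0$. Write $\kappa(c)=e^{i\beta}$ with $0<\beta<2\pi$. Then $\beta-\pi$ has the sign of $c$, and
$$\Theta=\psi(e^{i(\beta-\pi)})+(\beta-\pi)/\pi=\operatorname{sign}(c).\qquad\square$$

### 2.3. Balanced position

**Lemma 2.3.** *Let $\mathcal B\subset\mathrm M_n$ and let $u,v\in\mathrm M_n$ be transverse unitaries. Then*
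$$\inf_{g\in\Gamma(\mathcal B)}\|E_{\mathcal B}(g\cdot u+g\cdot v)\|=0 .$$

*Proof.* The closure of the orbit of $(u,v)$ is compact and invariant. Let $(u_0,v_0)$ maximize $|\det(1-u_0^*v_0)|$ on it. The maximum is positive, so (2) gives
$$|\det j(g,u_0)\,\det j(g,v_0)|\ge1\quad\text{for all }g,$$
with equality at $g=1$. Differentiating along $g=\exp\begin{pmatrix}0&tb^*\\ tb&0\end{pmatrix}$, we get $\operatorname{Re}\operatorname{tr}\big(b^*(u_0+v_0)\big)=0$ for all $b\in\mathcal B$. Hence $E_{\mathcal B}(u_0+v_0)=0$. $\square$

## 3. Freeness along an orbit determines the inertia

### 3.1. Statement

Let $\mathcal A,\mathcal C$ and $\mathcal B\subset\mathcal A\cap\mathcal C$ be unital $*$-subalgebras of $\mathrm M_n$. Let $(\mathcal N,\Phi)$ be a tracial space containing $(\mathcal C,\operatorname{tr})$. Let $\iota:\mathcal A\to\mathcal N$ be a trace-preserving $*$-homomorphism, equal to the identity on $\mathcal B$, such that $\iota(\mathcal A)$ and $\mathcal C$ are free over $\mathcal B$.

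**Theorem 3.1.** *For every $\varepsilon>0$ there exist $K\ge1$ and $\eta>0$, depending only on $\varepsilon$, such that the following holds. Let $a\in\mathcal A$ be Hermitian, and assume that*
$$\big|\operatorname{tr}\big[(U^*V)^j\big]-\Phi\big[(\iota(U)^*V)^j\big]\big|\le\eta \tag{3}$$
*for all $U\in\Gamma(\mathcal B)\cdot\kappa(a)$, all unitaries $V\in\mathcal C$ and all $1\le j\le K$. Then, for every Hermitian $c\in\mathcal C$,*
$$|n_-(c-a)-n_-(c-\iota(a))|\le\varepsilon .$$

### 3.2. Balanced free unitaries

Let $I_\delta=\{e^{i\theta}:|\theta|\le\delta\}$. The next lemma is a uniform estimate in the spirit of the results on atoms in [6] and on determinants in [19].

**Lemma 3.2.** *Let $0<\delta<1$. Let $u,v$ be unitaries of a tracial space which are free over $\mathcal B$, with $\|E_{\mathcal B}(u+v)\|\le1/\log(3/\delta^2)$. Then the spectral measure $\mu$ of $u^*v$ satisfies*
$$\mu(I_\delta)\le\frac{11}{\log(1/\delta)} .$$

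*Proof.* The projections
$$P_1=\frac12\begin{pmatrix}1&u^*\\u&1\end{pmatrix},\qquad P_2=\frac12\begin{pmatrix}1&v^*\\v&1\end{pmatrix}$$
are free over $\mathcal B_0=\mathrm M_2(\mathcal B)$. Put $X_i=1-P_i$ and $\mathcal B_i=W^*(\mathcal B_0,X_i)$. For $t>0$, set
$$G=(t+X_1+X_2)^{-1},\qquad G_i=E_{\mathcal B_i}(G),\qquad r=E_{\mathcal B_0}(G).$$
These four elements are smooth in $t$ and lie between $(t+2)^{-1}$ and $t^{-1}$. Letting $z\to-t$ in Theorem 1.7, we find that $b_i=G_i^{-1}-X_i$ belongs to $\mathcal B_0$, and that $b_1+b_2=t+r^{-1}$.

**Step 1.** We claim the Bethe-type identity
$$\Phi(\log G)=\Phi(\log G_1)+\Phi(\log G_2)-\Phi(\log r). \tag{4}$$
Since $\Phi(G_i\dot b_i)=\Phi(r\dot b_i)$, the derivative of the right-hand side is
$$-\Phi\Big(r\,\tfrac d{dt}(b_1+b_2-r^{-1})\Big)=-\Phi(r)=-\Phi(G).$$
This is the derivative of the left-hand side. The difference of the two sides tends to $0$ as $t\to\infty$, so (4) holds.

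**Step 2.** Assume $t\le1$, so that $r^{-1}\le3$. The element $Y_i=P_ir^{-1}P_i+X_i$ of $\mathcal B_i$ is positive and invertible. Operator concavity of the logarithm gives $\Phi(\log Y_i)\ge-\Phi(P_i\log r)$. Since $P_i=1-X_i$, we also have
$$Y_i\le2r^{-1}+2X_ir^{-1}X_i+X_i\le2r^{-1}+7X_i .$$
From $\log x\le x-1$ and $\Phi(Y_iG_i)=\Phi(Y_iG)$, we obtain
$$\Phi(\log G_i)\le\Phi(Y_iG)-1-\Phi(\log Y_i)\le1+7\Phi(X_iG)+\Phi(P_i\log r).$$
We add the two inequalities, and use $(X_1+X_2)G\le1$ and (4):
$$\Phi(\log G)\le9+\Phi\big(E_{\mathcal B_0}(P_1+P_2-1)\log r\big).$$
Now $\|E_{\mathcal B_0}(P_1+P_2-1)\|=\frac12\|E_{\mathcal B}(u+v)\|$ and $\|\log r\|\le\log(3/t)$. Hence $\Phi(\log G)\le10$ for $t=\delta^2$.

**Step 3.** The matrix $X_1+X_2$ has diagonal entries $1$ and lower left entry $-(u+v)/2$, and $|u+v|=|1+u^*v|$. Therefore
$$\Phi(\log G)+\log2=\frac12\int\log\frac4{2t+t^2+\sin^2(\theta/2)}\;d\mu(e^{i\theta}).$$
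For $t=\delta^2$ the integrand is nonnegative, and it is at least $2\log(1/\delta)$ on $I_\delta$. Thus $\mu(I_\delta)\log(1/\delta)\le10+\log2\le11$. $\square$

### 3.3. Proof of Theorem 3.1

Choose $\delta$ such that $33/\log(1/\delta)\le\varepsilon$. Choose real trigonometric polynomials with
$$\psi_-\le\psi\le\psi_+,\qquad\psi_+-\psi_-\le\varepsilon/2+3\cdot\mathbf 1_{I_\delta}.$$
Let $K$ bound their degrees. Choose $\eta$ so that the integrals of $\psi_\pm$ change by at most $\varepsilon/2$ when the first $K$ moments of a probability measure on the circle change by at most $\eta$.

We have $n_-(x+s)\to n_-(x)$ as $s\downarrow0$, in any tracial space. Replacing $c$ by $c+s$, we may thus assume that the matrix $c-a$ is invertible. By Lemma 2.3, there is $g\in\Gamma(\mathcal B)$ such that
$$U=g\cdot\kappa(a)\in\mathcal A,\qquad V=g\cdot\kappa(c)\in\mathcal C$$
satisfy $\|E_{\mathcal B}(U+V)\|\le1/\log(3/\delta^2)$. Put
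$$f=g\cdot1\in\mathcal B,\qquad S=\operatorname{tr}\psi(V^*f)+\operatorname{tr}\psi(f^*U).$$
Let $\mu_0$ and $\mu$ be the spectral measures of $U^*V$ and $\iota(U)^*V$. Lemma 2.2, applied in $\mathrm M_n$, gives
$$1-2n_-(c-a)-S\in\big[\mu_0(\psi_-),\,\mu_0(\psi_+)\big]. \tag{5}$$

The operator $c-\iota(a)$ need not be invertible. Let $e$ be its spectral projection for $(-\infty,0)$, and let $c_s=c+s(1-2e)$ for $s>0$. Then $c_s-\iota(a)$ is invertible and has the same negative spectral projection. With $V_s=g\cdot\kappa(c_s)$, Lemma 2.2 in $\mathcal N$ gives
$$1-2n_-(c-\iota(a))=\Theta(\iota(U),V_s,f).$$
As $s\to0$, $V_s\to V$ in norm. Since $V$ and $f$ are transverse, and since $V^*f\in\mathcal C$ and $f^*U\in\mathcal A$, the sum of the last two terms of $\Theta$ tends to $S$. Bounding the first term by means of the continuous functions $\psi_\pm$, we get
$$1-2n_-(c-\iota(a))-S\in\big[\mu(\psi_-),\,\mu(\psi_+)\big]. \tag{6}$$

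We have $E_{\mathcal B}(\iota(U))=E_{\mathcal B}(U)$, so Lemma 3.2 applies to $\iota(U)$ and $V$. The interval in (6) therefore has length at most $3\varepsilon/2$. By (3), its endpoints are within $\varepsilon/2$ of those in (5). The left-hand sides of (5) and (6) thus differ by at most $2\varepsilon$. $\square$

# Part 2. Random permutations

## Presentation of Part 2

We now verify hypothesis (3) for randomly permuted matrices by a union bound over the orbit. Both the size of the net and the probability of failure are controlled by applying the matrices to a large, but fixed, number of random vectors.

## 4. The metric entropy of an orbit

### 4.1. Rescalings of a subspace

We write $P_V$ for the orthogonal projection onto a subspace $V$. The map $g\mapsto P_{gV}$ has no modulus of continuity that is uniform over invertible $g$, so the next bound cannot be obtained by discretizing $g$.

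**Proposition 4.1.** *Let $k\ge1$ and $0<\varepsilon<1$. There is $C=C(k,\varepsilon)$ such that, for every $N$ and every subspace $V\subset\mathbb C^{kN}$, any subset of*
$$\{P_{gV}:\ g\in\mathrm M_k(\mathcal D_N)\text{ invertible}\}$$
*which is $\varepsilon$-separated for $\|\cdot\|_2$ has at most $e^{CN}$ elements.*

*Proof.* Put $n=kN$, $r=\lceil4(k+1)/\varepsilon^2\rceil$, $m=nr$ and $R=4/\varepsilon$. Let $M$ be a large integer, to be chosen. The constants $C_1,C_2,C_3$ below depend only on $k$ and $\varepsilon$.

Let $\xi$ be an $n\times r$ matrix of independent standard complex Gaussian variables. The *pattern* of a projection $P$ is the vector of the signs of $y_\alpha-jR/M$, where $y_\alpha$ runs over the $2m$ real coordinates of $y=P\xi$ and $j$ over the integers with $|j|\le M$.

**Step 1: there are few patterns.** Fix $\xi$. Consider the triples $(g,h,y)$, with $g,h\in\mathrm M_k(\mathcal D_N)$ and $y\in\mathbb C^{n\times r}$, such that
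$$gh=1,\qquad(1-P_V)\,hy=0,\qquad P_V\,g^*(\xi-y)=0 .$$
These equations have degree at most $2$, and they say exactly that $h=g^{-1}$ and $y=P_{gV}\xi$. They therefore define an algebraic set of real dimension $2kn$ in $\mathbb R^{4kn+2m}$. A pattern is the sign vector of $s=2m(2M+1)$ affine functions on this set. By Theorem 1.8 and the inequality $\sum_{j\le\nu'}\binom sj\le(es/\nu')^{\nu'}$, the number of patterns is at most
$$T=(C_1M^{2k})^n .$$

**Step 2: distant projections rarely share a pattern.** Let $\Omega$ be the event $\sum_{i,j}|\xi_{ij}|^2\le2m$, which has probability at least $1/2$. Let $\|P-P'\|_2\ge\varepsilon$. On $\Omega$, at most $2m/R^2=\varepsilon^2m/8$ entries of $P\xi$ exceed $R$ in modulus. If moreover $P$ and $P'$ have the same pattern, the entries of $(P-P')\xi$ are bounded by $2R/M$ on a set $I$ of positions whose complement has at most $\varepsilon^2m/8$ elements.

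Fix such a set $I$. The linear map $\xi\mapsto((P-P')\xi)|_I$ is a contraction on $\mathbb C^m$. Its squared Hilbert–Schmidt norm is at least $\varepsilon^2m-\varepsilon^2m/8$, so it has at least $m'=\lceil\varepsilon^2m/4\rceil$ singular values exceeding $\varepsilon/2$. The bound on the entries thus forces the projection of $\xi$ on a fixed subspace of dimension $m'$ to have squared norm at most $\rho=16R^2m/(\varepsilon M)^2$. This has probability at most
$$\rho^{m'}/m'!\le(e\rho/m')^{m'}\le(C_2/M^2)^{m'}.$$
There are at most $2^m$ sets $I$, and $m'\ge(k+1)n$. So if $M^2\ge C_2$, the probability that $\Omega$ holds and that $P$ and $P'$ have the same pattern is at most
$$\pi_0=(C_3M^{-2k-2})^n .$$

**Step 3.** Choose $M=M(k,\varepsilon)$ so large that $T\pi_0\le1/4$ for all $n$. Consider an $\varepsilon$-separated set with $Z$ elements. By the Cauchy–Schwarz inequality, for every $\xi$ at least $Z^2/T$ ordered pairs of its elements share a pattern. Integrating over $\Omega$ gives $Z^2/(2T)\le Z+Z^2\pi_0$. Hence $Z\le4T$. $\square$

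### 4.2. Small families

**Definition 4.2.** A sequence $\mathcal S=(\mathcal S_N)_N$ of deterministic subsets $\mathcal S_N\subset\mathrm M_N$ is *small* if it is uniformly bounded in operator norm and if, for every $\varepsilon>0$, the set $\mathcal S_N$ contains an $\varepsilon$-net for $\|\cdot\|_2$ of cardinality $e^{O(N)}$.

Balls of fixed radius in $\mathcal D_N$ are small. Smallness is preserved by subsets, finite unions, sums, differences, products, adjoints and $\Delta$, since these operations are Lipschitz for $\|\cdot\|_2$ on bounded sets.

**Corollary 4.3.** *Fix $k$. For each $N$, let $u\in\mathrm M_k(\mathrm M_N)$ be a deterministic unitary and $\mathcal B\subset\mathrm M_k(\mathcal D_N)$ a unital $*$-subalgebra. The $N\times N$ blocks of the matrices $g\cdot u$, $g\in\Gamma(\mathcal B)$, form a small family.*

*Proof.* Let $V\subset\mathbb C^{2kN}$ be the graph of $u$. Then $gV$ is the graph of $g\cdot u$, so $g\cdot u$ is twice the lower left corner of $P_{gV}$. Apply Proposition 4.1 with $2k$ in place of $k$. $\square$

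## 5. Freeness with superexponential probability

In this section $\sigma_1,\dots,\sigma_L$ are independent uniform permutation matrices. We say that a sequence of random variables $Z_N$ is *negligible* if $N^{-1}\log\mathbb P(|Z_N|>\varepsilon)\to-\infty$ for every $\varepsilon>0$.

### 5.1. A single alternating word

**Proposition 5.1.** *Fix $\ell_1\ne\ell_2\ne\dots\ne\ell_n$. For each $N$, let $B_1,\dots,B_n\in\mathrm M_N$ be deterministic contractions with zero diagonal. Put $X_j=\sigma_{\ell_j}B_j\sigma_{\ell_j}^*$ and $W=X_1\cdots X_n$. Then $\operatorname{tr}W$ is negligible.*

Since the sequence of the $B_j$ is arbitrary, the estimate is uniform in these matrices. The proof conditions on the action of the permutations on finitely many vectors, as Bolthausen [8] does for Gaussian matrices.

Fix $s\ge1$ and $\delta>0$. A *constraint* is a nonempty event of the form
$$\{\sigma_{\ell(h)}w_h=w'_h\ \text{ for }h=1,\dots,s\},$$
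where the $w_h,w_h'$ are deterministic vectors of squared norm at most $N$, with coordinates in $\delta(\mathbb Z+i\mathbb Z)$.

**Lemma 5.2.** *Let $\varepsilon>0$. For $N$ large enough in terms of $s,\delta,\varepsilon,n,L$, every constraint $\Omega$ satisfies*
$$\mathbb P\big(|\operatorname{tr}W|>2\varepsilon\ \big|\ \Omega\big)\le4\exp\Big(-\frac{\varepsilon^2N}{64Ln^2}\Big).$$

The point is that the exponent depends neither on $s$ nor on $\delta$.

*Proof.* Given $\Omega$, the permutations are independent, and each is uniform on a coset of a product of symmetric groups. Composing one of them with a transposition changes $W$ by a matrix of rank at most $2n$, hence changes $\operatorname{tr}W$ by at most $4n/N$. Reveal the $LN$ values of the permutations one at a time. Two admissible values at a given step are exchanged by a transposition that preserves $\Omega$ and the earlier values, so the martingale increments are at most $4n/N$. Azuma's inequality, applied to the real and imaginary parts, gives the stated bound for a deviation $\varepsilon$ from the conditional mean.

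It remains to show that $\mathbb E[\operatorname{tr}W\mid\Omega]\to0$ along any sequence of constraints and of matrices $B_j$. Fix $\theta>0$. All but $\theta N/2$ points $x\in[N]$ satisfy $\sum_h|w_h'(x)|^2\le2s/\theta$. These points lie in at most $q_0=q_0(s,\delta,\theta)$ level sets of $(w'_1,\dots,w'_s)$. Cut these level sets into pieces of size $N'=\lfloor\theta N/(2q_0)\rfloor$, and discard the remainders. This gives a bounded number $q$ of disjoint pieces which cover all but $\theta N$ points. Passing to subsequences, we may take $q$ constant.

The conditional law of the $\sigma_\ell$ is unchanged if we compose each of them on the left with independent uniform permutations $\tau_{\ell,1},\dots,\tau_{\ell,q}$ of the pieces. We do so, then condition on the original $\sigma_\ell$ and absorb them in the $B_j$, which remain contractions with zero diagonal. Next we compress each $B_j$ to the union of the pieces. By the rank bound, this changes $\operatorname{tr}W$ by at most $4n\theta$.

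Now $X_j$ is a $q\times q$ array of $N'\times N'$ blocks
$$X_j^{\alpha\beta}=\tau_{\ell_j,\alpha}\,B_j^{\alpha\beta}\,\tau_{\ell_j,\beta}^* .$$
Grouped according to the value of $\ell_j$, these blocks form independent, bounded and permutation invariant families. We have $\Delta X_j^{\alpha\alpha}=0$, and for $\alpha\ne\beta$
$$\mathbb E\|\Delta X_j^{\alpha\beta}\|_2^2=\|B_j^{\alpha\beta}\|_2^2/N'\le1/N' .$$
The trace of $W$ is a sum of $q^n$ traces of alternating products of blocks. By Theorem 1.6, the expectation of each normalized trace tends to $0$. Thus $\limsup|\mathbb E[\operatorname{tr}W\mid\Omega]|\le4n\theta$, and $\theta$ is arbitrary. $\square$

*Proof of Proposition 5.1.* Let $0<\varepsilon<1$, and let $\delta\le\varepsilon/(2n)$ be the inverse of an integer. For $v\in\mathbb C^N$, let $[v]$ be obtained by rounding the real and imaginary parts of its coordinates toward zero, to $\delta\mathbb Z$. Given a vector $\xi\in\{\pm1\}^N$, define $v_n=\xi$ and, for $j=n,\dots,1$,
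$$w_j=\sigma_{\ell_j}^*v_j,\qquad v_{j-1}=\sigma_{\ell_j}[B_jw_j].$$
All these vectors have squared norm at most $N$. We call their list the *record* of $\xi$. It determines the number $Z(\xi)=N^{-1}\langle v_0,\xi\rangle$, and
$$|Z(\xi)-N^{-1}\langle W\xi,\xi\rangle|\le2n\delta\le\varepsilon .$$
For uniform $\xi$, the Hanson–Wright inequality [21] applied to the contraction $W$ therefore gives, with $c>0$ absolute,
$$\mathbb P\big(|Z(\xi)-\operatorname{tr}W|>2\varepsilon\ \big|\ \sigma_1,\dots,\sigma_L\big)\le4e^{-c\varepsilon^2N}. \tag{7}$$

Fix $r\ge1$, and let $\xi_1,\dots,\xi_r$ be independent uniform vectors, independent of the permutations. To prescribe the record of $\xi$ is to prescribe $\xi$ and to impose the $2n$ equations
$$\sigma_{\ell_j}w_j=v_j,\qquad\sigma_{\ell_j}[B_jw_j]=v_{j-1}$$
on given vectors. So conditioning on the records of $\xi_1,\dots,\xi_{h-1}$ conditions the permutations on a constraint with at most $2nr$ equations. By Lemma 5.2 and (7), for $N$ large, the conditional probability that $|Z(\xi_h)|>4\varepsilon$ is at most $e^{-c'N}$. Here $c'>0$ depends only on $\varepsilon,n,L$. Consequently
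$$\mathbb P\big(|Z(\xi_h)|>4\varepsilon\text{ for all }h\le r\big)\le e^{-c'rN}.$$

On the other hand, given permutations for which $|\operatorname{tr}W|>6\varepsilon$, this event has probability at least $1/2$ for $N$ large, again by (7). Hence $\mathbb P(|\operatorname{tr}W|>6\varepsilon)\le2e^{-c'rN}$ for $N$ large. Since $r$ is arbitrary, $\operatorname{tr}W$ is negligible. $\square$

### 5.2. All the words of a small family

**Corollary 5.3.** *Let $\mathcal S$ be small and let $\ell_1,\dots,\ell_n\in[L]$ be arbitrary. With $X_j=\sigma_{\ell_j}B_j\sigma_{\ell_j}^*$, the variable*
$$\sup_{B_1,\dots,B_n\in\mathcal S_N}\Big|\operatorname{tr}(X_1\cdots X_n)-\Phi\big(\iota_{\ell_1}(X_1)\cdots\iota_{\ell_n}(X_n)\big)\Big|$$
*is negligible.*

*Proof.* We argue by induction on $n$, for all small families at once. For $n=1$ the difference is zero. If $\ell_j=\ell_{j+1}$ for some $j$, we merge two factors and enlarge $\mathcal S$.

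Otherwise, write $X_j=(X_j-\Delta X_j)+\Delta X_j$ and expand both traces. A bounded diagonal factor $D$ can be absorbed in a neighbouring factor, in the same way in both traces. Indeed, $\iota_\ell(D)=D$ for all $\ell$, and
$$D\,\sigma_\ell B\sigma_\ell^*=\sigma_\ell\,(D'B)\,\sigma_\ell^*,\qquad D'=\sigma_\ell^*D\sigma_\ell\in\mathcal D_N,$$
and similarly on the right. The induction hypothesis, for a larger small family, thus handles every term but the fully centered one.

For that term the value of $\Phi$ is zero by freeness. The matrix trace is Lipschitz in the $B_j$ for $\|\cdot\|_2$, uniformly in the permutations. We conclude by Proposition 5.1 and a union bound over a net of cardinality $e^{O(N)}$. $\square$

## 6. Proofs of the main results

### 6.1. Linearization

A map $\gamma:[k]\to[L]$ defines three subalgebras of $\mathrm M_k(\mathrm M_N)$:
$$\mathcal A=\{x:\ x_{ij}=0\text{ if }\gamma(i)\ne\gamma(j)\},\qquad\mathcal C=\mathrm M_k(\mathcal D_N),\qquad\mathcal B=\mathcal A\cap\mathcal C .$$
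Define $\iota:\mathcal A\to\mathrm M_k(\mathcal M_N)$ by $\iota(x)_{ij}=\iota_{\gamma(i)}(x_{ij})$. It is a trace-preserving $*$-homomorphism, equal to the identity on $\mathcal B$.

**Lemma 6.1.** *The algebras $\iota(\mathcal A)$ and $\mathcal C$ are free over $\mathcal B$.*

*Proof.* We have $E_{\mathcal B}(x)_{ij}=\mathbf 1_{\gamma(i)=\gamma(j)}E(x_{ij})$. A centered element of $\iota(\mathcal A)$ has entries centered for $E$, and connects indices of the same color $\gamma$. A centered element of $\mathcal C$ connects only indices of different colors. Consider an alternating product of such elements with at least one factor in $\iota(\mathcal A)$. Its entries are sums of alternating products of centered elements of the algebras $\iota_\ell(\mathrm M_N)$, so they are annihilated by $E$. $\square$

The *shape* of a polynomial consists of its size and of the positions and letters of its monomials, without the coefficients. For given $L,J,d$ there are finitely many shapes. The next lemma is a form of the usual linearization trick (see [7]).

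**Lemma 6.2.** *Fix a shape of size $d_0$. There exist $k$ and $\gamma$, depending only on the shape, and a Hermitian $a\in\mathcal A$ with the following properties.*

1. *Each block $a_{ij}$ is zero or, up to sign and adjoint, a member of $\mathbf A_{\gamma(i)}$ determined by the shape.*
2. *For each $p=q+q^*$ with $q$ of this shape, and each $t\in\mathbb R$, there is a Hermitian $c\in\mathcal C$ such that*
$$d_0\big(F_{p(\mathbf A)}(t)-F_{p(\mathbf a)}(t)\big)=k\big(n_-(c-a)-n_-(c-\iota(a))\big).$$

*Proof.* A product $Y_1\cdots Y_m$ of letters and diagonal matrices is the upper right entry of the inverse of the unipotent bidiagonal matrix with superdiagonal $(-Y_1,\dots,-Y_m)$. Taking a direct sum over the monomials, we write $q=\alpha^*Q^{-1}\beta$, with $Q$ unipotent and $\alpha,\beta$ scalar matrices. Consider
$$H=\begin{pmatrix}-t&\alpha^*&\beta^*\\ \alpha&0&-Q^*\\ \beta&-Q&0\end{pmatrix}.$$
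In any evaluation, its lower right $2\times2$ block is invertible and unitarily conjugate to its opposite, so this block has $n_-=1/2$. The corresponding Schur complement is $p-t$.

Write $H=H_0+H_1+\dots+H_L$, where $H_0$ has entries in $\mathcal D_N$ and $H_\ell$ collects the letters of the family $\ell$. Let $\widetilde H$ be the matrix of the Hermitian form
$$(\zeta,\zeta_1,\zeta_1',\dots,\zeta_L,\zeta_L')\longmapsto\langle H_0\zeta,\zeta\rangle+\sum_{\ell=1}^L\Big(\langle H_\ell\zeta_\ell,\zeta_\ell\rangle+2\operatorname{Re}\langle\zeta_\ell-\zeta,\zeta'_\ell\rangle\Big).$$
Its blocks $\begin{pmatrix}H_\ell&1\\1&0\end{pmatrix}$ are congruent to $\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and the Schur complement with respect to them is $H$. Let $k$ be the size of $\widetilde H$. In both evaluations we obtain
$$k\,n_-(\widetilde H)=d_0\,n_-(p-t)+(k-d_0)/2 .$$
Give the color $\ell$ to the indices of $\zeta_\ell$ and $\zeta_\ell'$, and the color $1$ to those of $\zeta$. Set $a=-\operatorname{diag}(0,H_1(\mathbf A),0,\dots,H_L(\mathbf A),0)$. Then $\widetilde H(\mathbf A)=c-a$ and $\widetilde H(\mathbf a)=c-\iota(a)$ for the same $c\in\mathcal C$. $\square$

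### 6.2. Proof of Theorem 1.1

The left-hand side of (1) is unchanged when all the families are conjugated by the same permutation. We may therefore assume that they are all permutation invariant. They then have the same law as their conjugates by independent uniform permutations. By conditioning, it suffices to treat $\mathbf A_\ell=\sigma_\ell\mathbf A_\ell^0\sigma_\ell^*$, uniformly over deterministic families $\mathbf A^0_\ell$. (The event in (1) is the complement of a projection of a Borel set, so it is measurable for the completed probability.) Equivalently, we must show that the left-hand side of (1) is negligible for every sequence of deterministic families. We may also fix the shape.

Let $k,\gamma,a$ be given by Lemma 6.2. Then $a=\Pi a^0\Pi^*$, where $a^0\in\mathcal A$ is deterministic and $\Pi=\operatorname{diag}(\sigma_{\gamma(1)},\dots,\sigma_{\gamma(k)})$. Since $\Pi^*\mathcal B\Pi=\mathcal B$,
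$$\Gamma(\mathcal B)\cdot\kappa(a)=\Pi\,\big(\Gamma(\mathcal B)\cdot\kappa(a^0)\big)\,\Pi^* .$$
By Corollary 4.3, there is a small family $\mathcal S$ such that, for every $U$ in this orbit, each block of $U^*$ of color $\ell$ has the form $\sigma_\ell B\sigma_\ell^*$ with $B\in\mathcal S_N$.

The blocks of a unitary $V\in\mathcal C$ are diagonal contractions. So the difference in (3) is a bounded sum of differences of the kind treated in Corollary 5.3, for the small family of the products of elements of $\mathcal S$ by diagonal contractions. Its supremum over $U$, $V$ and $j\le K$ is therefore negligible, for every fixed $K$.

Take $K$ and $\eta$ from Theorem 3.1, applied with $\varepsilon/k$. For any $C$ and $N$ large, (3) holds with probability at least $1-e^{-CN}$. On this event, Lemma 6.1 and Theorem 3.1 give
$$|n_-(c-a)-n_-(c-\iota(a))|\le\varepsilon/k$$
for all Hermitian $c\in\mathcal C$ at once. By Lemma 6.2, this is (1). $\square$

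### 6.3. Proofs of the corollaries

*Proof of Corollary 1.3.* The polynomial $(z-q)^*(z-q)$ belongs to $\mathcal P_N(d')$, with $d'$ depending only on $d$. Apply (1) to it and let $t\downarrow0$. $\square$

*Proof of Corollary 1.4.* Let $D\in\mathcal D_N$ be a contraction. In either evaluation, consider the self-adjoint contraction
$$T=\operatorname{Im}z\,\operatorname{Re}\big(D(z-p)^{-1}\big).$$
For real $t$,
$$(z-p)^*(T-t)(z-p)=\operatorname{Im}z\,\operatorname{Re}\big((z-p)^*D\big)-t\,(z-p)^*(z-p),$$
and the right-hand side belongs to $\mathcal P_N(d')$, with $d'$ depending only on $d$. Apply Theorem 1.1 with $\varepsilon^2/4$. By Sylvester's law, the distribution functions of the two evaluations of $T$ differ by at most $\varepsilon^2/4$. Their traces thus differ by at most $\varepsilon^2/2$.

Let $Y$ be the diagonal matrix $\operatorname{Im}z\,\big(\Delta[(z-p(\mathbf A))^{-1}]-E[(z-p(\mathbf a))^{-1}]\big)$. Optimizing over $D$ gives $\operatorname{tr}|Y|\le\varepsilon^2/2$. Since $\|Y\|\le2$, we get $\|Y\|_2\le\varepsilon$. For the last assertion, take $z=t+is$ and use that $is(t+is-p)^{-1}\to\mathbf 1_{\{t\}}(p)$ strongly as $s\downarrow0$. $\square$

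*Proof of Corollary 1.5.* Put $W'=\sigma W$, and let $m_0$ be the maximum in the statement. The lower bound is a count of dimensions inside $\mathbb C^S$.

For the upper bound, consider the polynomials $q_D=(1-x_1)Dx_2$, evaluated at $\mathbf A=(P_V,P_{W'})$. For invertible $D$,
$$\operatorname{rank}q_D(\mathbf A)=\dim W-\dim(V\cap DW').$$
The matrix $q_D(\mathbf A)$ is the linear combination, with coefficients $D_{ii}$, of the matrices $\alpha_i\beta_i^*$, where $\alpha_i=(1-P_V)e_i$ and $\beta_i=P_{W'}e_i$. By the matroid intersection theorem, in the form given in [16], its rank for generic $D$ is
$$\min_{S\subset[N]}\big(\operatorname{rank}(\alpha_i)_{i\in S}+\operatorname{rank}(\beta_i)_{i\notin S}\big).$$
The two ranks are $|S|-\dim(V\cap\mathbb C^S)$ and $\dim W-\dim(W'\cap\mathbb C^S)$, so the minimum is $\dim W-m_0$. Diagonal unitaries are Zariski dense in $\mathcal D_N$. Hence for each invertible $D$ there is a diagonal unitary $U$ such that $q_{DU}(\mathbf A)$ has this rank.

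Conjugation by $U$ fixes $\mathcal D_N$ and preserves $\Delta$. So $\mathcal M_N$ has a trace-preserving automorphism which is the identity on $\iota_1(\mathrm M_N)$ and conjugation by $U$ on $\iota_2(\mathrm M_N)$. It sends $q_D(\mathbf a)$ to $q_{DU}(\mathbf a)U^*$, so $q_D(\mathbf a)$ and $q_{DU}(\mathbf a)$ have the same nullity. By Corollary 1.3, applied with $\varepsilon/2$, the ranks of $q_D(\mathbf A)$ and $q_{DU}(\mathbf A)$ differ by at most $\varepsilon N$. $\square$

## 7. Conclusion and perspectives

Permutation invariance and independence alone determine the inertia of every self-adjoint polynomial up to $o(N)$, and the answer is given by the free product over the diagonal. The argument leaves three questions open.

1. It gives no useful rate in (1). It would be interesting to know whether a fixed polynomial admits a rate $N^{-c}$ uniformly in the matrices.
2. It does not control the last $o(N)$ singular values. It therefore does not identify the limit of the complex eigenvalues of a non-normal polynomial, although it gives their geometric multiplicities.
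3. Corollary 1.5 makes sense over any field, whereas Lemmas 2.3 and 3.2 rely on positivity. We do not know whether its uniformity in $D$ persists in positive characteristic.
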